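\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\claimend}{\hfill{\tiny$\blacksquare$}\medskip}

\title{No cut left behind:\\ perfect matchings and cross-free families of edge-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa proved that any collection of disjoint circuits in a 3-edge-connected cubic graph is met by a single perfect matching, which can be required to contain a given edge unless the graph is a Klee-graph. We show that neither circuits nor disjointness are needed. For every 3-edge-connected cubic graph, every edge $e$ and every cross-free family of edge-cuts, of arbitrary sizes, some perfect matching contains $e$ and contains none of the cuts. There are no exceptional graphs, and the statement already fails for two cuts that cross. We then remove the assumptions on degrees and connectivity. In any bridgeless graph, a cross-free family of edge-cuts is met by a single even subgraph through any two given edges, provided that each cut separates two vertices joined by three edge-disjoint paths. This yields both the acyclicity theorem above and the theorem of the same authors that settled the $S_4$-Conjecture.

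\medskip
\noindent\emph{Keywords:} acyclicity, edge-cut, laminar family, perfect matching, 2-factor, cubic graph.

\noindent\emph{MSC:} 05C70, 05C40.
\end{abstract}

\section{Introduction}

Among the open consequences of the Berge--Fulkerson Conjecture \cite{Fulkerson} is the following one, which concerns only two perfect matchings.

\begin{conjecture}[M\'a\v{c}ajov\'a \& \v{S}koviera, 2005 \cite{MS}]\label{conj:F5}
Every bridgeless cubic graph has two perfect matchings whose intersection contains no odd edge-cut.
\end{conjecture}

Mazzuoccolo \cite{Maz} considered the case of the cuts that surround circuits. He conjectured that two perfect matchings can be chosen so that the complement of their union is bipartite (the $S_4$-Conjecture), or acyclic, or even a union of paths on two or three vertices. The last two statements were disproved by Jin, Steffen and Mazzuoccolo \cite{JSM}, using 2-edge-cuts. Kardo\v{s}, M\'a\v{c}ajov\'a and Zerafa established the first one in general, and the second one in the absence of 2-edge-cuts, by means of the next two theorems.

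\begin{theorem}[Kardo\v{s}, M\'a\v{c}ajov\'a \& Zerafa, 2023 \cite{KMZ1}]\label{thm:odd}
If $e$ is an edge of a bridgeless cubic graph and $\mathcal{C}$ is a collection of disjoint odd circuits, then some perfect matching contains $e$ and an edge of each member of $\mathcal{C}$.
\end{theorem}

\begin{theorem}[Kardo\v{s}, M\'a\v{c}ajov\'a \& Zerafa, 2025 \cite{KMZ2}]\label{thm:charm}
If $e$ is an edge of a 3-edge-connected cubic graph other than a Klee-graph and $\mathcal{C}$ is a collection of disjoint circuits, then some perfect matching contains $e$ and an edge of each member of $\mathcal{C}$.
\end{theorem}

Here the \emph{Klee-graphs} are those obtained from $K_4$ by repeatedly expanding a vertex into a triangle. Goedgebeur et al.\ \cite{GMMRTW} have since obtained versions of these theorems for factors of regular graphs of higher degree, again for edge-disjoint circuits. As for cuts, Kaiser and \v{S}krekovski \cite{KS} showed that every bridgeless cubic graph has a 2-factor meeting all minimal edge-cuts of size 3 or 4.

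In this paper we deal with cuts of any size. For a set $S$ of vertices, let $\partial(S)$ be the set of edges with exactly one endvertex in $S$, and let $d(S)=|\partial(S)|$. An edge of $\partial(S)$, or a subgraph containing one, is said to \emph{leave} $S$. Two subsets $S,T$ of a set $V$ \emph{cross} if $S\cap T$, $S\setminus T$, $T\setminus S$ and $V\setminus(S\cup T)$ are all non-empty. A family is \emph{cross-free} if no two members cross, and \emph{laminar} if any two members are nested or disjoint. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a 3-edge-connected cubic graph, let $e\in E(G)$, and let $\LL$ be a cross-free family of non-empty proper subsets of $V(G)$. Then $G$ has a perfect matching $M$ such that $e\in M$ and $\partial(S)\not\subseteq M$ for every $S\in\LL$.
\end{theorem}

In other words, some 2-factor avoiding $e$ leaves every member of $\LL$. A 2-factor that leaves all non-empty proper subsets is a Hamiltonian circuit, so the theorem says that no cross-free family of cuts can witness that $G$ is non-Hamiltonian.

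If a 2-factor leaves the vertex set of a circuit $C$ at a vertex $t$, then the complementary matching covers $t$ by an edge of $C$. Hence, unless $\mathcal{C}$ consists of a Hamiltonian circuit, Theorem~\ref{thm:charm} follows by taking for $\LL$ the vertex sets of the circuits in $\mathcal{C}$. The Hamiltonian case is the sole source of the Klee exception (see Corollary~\ref{cor:exact}). In Theorem~\ref{thm:main}, the sets need not be spanned by circuits, nor even be connected, and they may be nested to any depth.

The family does have to be cross-free. Every perfect matching of the Petersen graph is an edge-cut, and every edge $e$ lies in exactly two of them. The conclusion fails for these two cuts.

The other two hypotheses, on degrees and on connectivity, can be removed. Call a set of vertices \emph{solid} if it contains exactly one of some two vertices that are joined by three edge-disjoint paths. In a 3-edge-connected graph every non-empty proper set is solid, and in a bridgeless graph every set $S$ with $d(S)$ odd is solid (Lemma~\ref{lem:solid}).

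\begin{theorem}\label{thm:general}
Let $G$ be a bridgeless graph and let $\LL$ be a cross-free family of solid sets.
\begin{enumerate}[label=(\roman*)]
\item Any two edges of $G$ lie in an even subgraph that leaves every member of $\LL$.
\item Any edge of $G$ is avoided by an even subgraph that leaves every member of $\LL$.
\end{enumerate}
If $G$ is cubic, then both even subgraphs can be chosen to be 2-factors.
\end{theorem}

Theorem~\ref{thm:general} contains Theorem~\ref{thm:odd} as well. It cannot be extended to sets that are not solid: join each of two vertices to each of three copies of $K_4$ minus an edge so as to form a cubic graph. Every 2-factor of this graph fails to leave one of the three copies.

We do not settle Conjecture~\ref{conj:F5}, nor the 3-edge-connected case of Mazzuoccolo's statement about paths on two or three vertices. What we obtain towards the former is that one perfect matching suffices for any cross-free family of odd cuts (Corollary~\ref{cor:oddcuts}). A similar restriction of a problem about all cuts was studied for thin trees by Klein and Olver \cite{KO}.

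Theorem~\ref{thm:main} will be derived from a stronger statement, which is better suited to induction.

\begin{theorem}\label{thm:rooted}
Let $G$ be a 3-edge-connected cubic graph on at least four vertices, let $z$ be a vertex with neighbours $u,p,q$, and let $\LL$ be a laminar family of non-empty subsets of $V(G)\setminus\{z,p\}$. Suppose that every $S\in\LL$ containing $u$ satisfies
\begin{equation}\tag{$*$}\label{eq:star}
q\notin S,\quad\text{and}\quad d(W)\ge5\ \text{ whenever }\ S\subseteq W\subseteq V(G)\setminus\{z,p,q\}.
\end{equation}
Then $G$ has a 2-factor $F$ containing $zu$ and $zp$ such that every member of $\LL$ is left by at least two edges of $F-z$.
\end{theorem}

The proof uses the reduction of Voorhoeve \cite{Voo}, as do those of \cite{KMZ1,KMZ2}, and the replacement of one side of a 4-edge-cut by two adjacent vertices, as in \cite{EKK,KS,KMZ2}. In \cite{KMZ2}, a circuit entered by the reduction is disposed of by a second reduction straight away. This is not possible for an arbitrary set, which may have to be carried through any number of steps. Condition \eqref{eq:star}, which is the new ingredient, allows us to do so. The proof does not rely on Theorems~\ref{thm:odd} and~\ref{thm:charm}.

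\subsection{Definitions and notation}

Graphs are finite and may have parallel edges and loops. Note that a 3-edge-connected cubic graph on at least four vertices is simple. A \emph{circuit} is a connected 2-regular subgraph, and a subgraph is \emph{even} if all its degrees are even. Spanning subgraphs are identified with their edge sets. We write $G/X$ for the graph obtained by identifying the vertices of $X$ and deleting the edges inside $X$.

For a subgraph $F$, let $d_F(S)$ be the number of edges of $F$ that leave $S$. For $U\subseteq V(H)$, a \emph{$U$-factor} of a graph $H$ is a spanning subgraph with degree 1 at the vertices of $U$ and degree 2 elsewhere. Summing degrees shows that a $U$-factor $F$ satisfies
\begin{equation}\label{eq:parity}
d_F(S)\equiv|S\cap U|\pmod 2 .
\end{equation}
Likewise, $d_F(S)$ is even when $F$ is an even subgraph.

A set $S$ \emph{splits} a set $X$ if $X\cap S$ and $X\setminus S$ are both non-empty. A subgraph with vertex set $X$ is \emph{$\LL$-connected} if it leaves every member of $\LL$ that splits $X$. If $\LL$ is cross-free, then the sets $S\cap X$ with $S\in\LL$ form a cross-free family of subsets of $X$. We pass to such restrictions without further comment.

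\section{Small edge-cuts}

Throughout this section, $G$ is a 3-edge-connected cubic graph.

\begin{definition}
A set $X\subseteq V(G)$ with $d(X)=4$ is \emph{fragile} if it can be partitioned into two sets $X_1,X_2$ with $d(X_1)=d(X_2)=3$. In this case exactly one edge joins $X_1$ to $X_2$.
\end{definition}

\begin{lemma}\label{lem:cuts}
Let $X\subseteq V(G)$.
\begin{enumerate}[label=(\roman*)]
\item If $d(X)=3$, then $G/X$ is cubic and 3-edge-connected. If also $|X|\ge2$, then the edges of $\partial(X)$ have distinct endvertices in $X$.
\item If $d(X)=4$ and $X$ is not fragile, then the edges of $\partial(X)$ have distinct endvertices in $X$. Moreover, replacing $V(G)\setminus X$ by two adjacent vertices, each receiving two edges of $\partial(X)$, always gives a 3-edge-connected cubic graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge-cut of $G/X$ is an edge-cut of $G$. If $|X|\ge2$ and a vertex $t\in X$ is incident with two edges of $\partial(X)$, then $d(X\setminus\{t\})\le d(X)-1$. This is impossible if $d(X)=3$, and it makes $X$ fragile if $d(X)=4$.

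Suppose that the graph in (ii) has an edge-cut of size at most 2. The cut separates the two new vertices, since otherwise it would be a cut of $G$. It also splits $X$, since otherwise it would consist of the three edges at a new vertex. So it divides $X$ into non-empty sets $X_1,X_2$ joined by at most one edge. Then $d(X_1)+d(X_2)\le6$, and $X$ is fragile.
\end{proof}

We call $G$ \emph{good} if it has two vertices, or if Theorem~\ref{thm:rooted} holds for $G$ with every choice of $z,u,p,q$ and $\LL$.

\begin{lemma}\label{lem:good}
Let $G$ be good.
\begin{enumerate}[label=(\roman*)]
\item If $z\in V(G)$ and $\LL$ is a cross-free family of subsets of $V(G-z)$, then any two edges at $z$ lie in a 2-factor $F$ such that $F-z$ is $\LL$-connected.
\item If $g\in E(G)$ and $\LL$ is a cross-free family of subsets of $V(G)$, then $G$ has an $\LL$-connected 2-factor containing $g$, and one avoiding $g$.
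\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $G$ has at least four vertices and that every member splits $V(G-z)$. Let the two edges be $zu$ and $zp$. Replace each member containing $p$ by its complement in $V(G-z)$. The family is now laminar. By \eqref{eq:parity}, every $\{u,p\}$-factor of $G-z$ leaves the members containing $u$. Discard these members and apply Theorem~\ref{thm:rooted} to the others.

(ii) Apply (i) at an endvertex $z$ of $g$. The only sets that split $V(G)$ but not $V(G-z)$ are $\{z\}$ and its complement, and every 2-factor leaves them.
\end{proof}

Given $X\subseteq V(G)$ and a family $\LL$, we say that a set $K\subseteq\partial(X)$ is \emph{feasible} for $X$ if $G[X]$ has an $\LL$-connected spanning subgraph $F_X$ such that every vertex of $X$ is incident with exactly two edges of $F_X\cup K$. The comparison of three graphs in part (ii) of the next lemma is adapted from \cite{KMZ2}.

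\begin{lemma}\label{lem:feasible}
Suppose that every 3-edge-connected cubic graph with fewer vertices than $G$ is good. Let $\LL$ be a cross-free family of subsets of $V(G)$, and let $X\subseteq V(G)$ with $|V(G)\setminus X|\ge3$.
\begin{enumerate}[label=(\roman*)]
\item If $d(X)=3$, then every pair of edges of $\partial(X)$ is feasible.
\item If $\partial(X)=\{f_0,f_1,f_2,f_3\}$ and $X$ is not fragile, then $\partial(X)$ is feasible, and so are at least two of $\{f_0,f_1\}$, $\{f_0,f_2\}$, $\{f_0,f_3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Contract $V(G)\setminus X$ to a vertex $z$ and apply Lemma~\ref{lem:good}(i).

(ii) Let $t_i$ be the endvertex of $f_i$ in $X$. For $\{i,j,k\}=\{1,2,3\}$, let $G_k$ be obtained from $G[X]$ by adding two adjacent vertices $a$ and $b$, with $a$ joined to $t_i,t_j$ and $b$ joined to $t_0,t_k$. By Lemma~\ref{lem:cuts}(ii), $G_k$ is 3-edge-connected. It has fewer vertices than $G$, so it is good.

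For $S\in\LL$, let $S^+$ be $S\cap X$, with $a$ added if $S$ contains at least two of $t_0,t_i,t_j$. For any two members, one of these three vertices lies on the same side as $a$ of both. Hence the sets $S^+$ form a cross-free family $\LL^+$ of subsets of $X\cup\{a\}$.

Let $F'$ be an $\LL^+$-connected spanning subgraph of $G_k-b$, and let $F=F'-a$. If $S\in\LL$ splits $X$ and $F$ does not leave $S$, then an edge $at_m\in F'$ leaves $S^+$, where $m\in\{i,j\}$. By the definition of $S^+$,
\begin{equation}\label{eq:minority}
S\text{ separates }t_m\text{ from the other two of }t_0,t_i,t_j .
\end{equation}

By Lemma~\ref{lem:good}(i), we can take $F'$ to be an $\{a,t_0\}$-factor. It has just one edge $at_m$ at $a$, and $F$ is a $\{t_0,t_m\}$-factor of $G[X]$. By \eqref{eq:parity}, $F$ leaves every set satisfying \eqref{eq:minority}, so $F$ is $\LL$-connected. Thus $\{f_0,f_i\}$ or $\{f_0,f_j\}$ is feasible. Since this holds for all three pairs $\{i,j\}$, at least two of the sets $\{f_0,f_m\}$ are feasible.

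Two sets that divide $\{t_0,t_1,t_2,t_3\}$ into pairs in different ways cross. We can therefore choose $k$ so that no member of $\LL$ divides it into pairs other than $\{t_0,t_k\}$ and $\{t_i,t_j\}$. Now take $F'$ to be a $\{t_0,t_k\}$-factor, so that $F$ is a $\{t_0,t_1,t_2,t_3\}$-factor of $G[X]$. If $S\in\LL$ splits $X$ and $F$ does not leave $S$, then by \eqref{eq:parity} and \eqref{eq:minority}, $S$ separates $\{t_m,t_k\}$ from the other two vertices. This contradicts the choice of $k$. Hence $\partial(X)$ is feasible.
\end{proof}

\section{Proof of Theorem \ref{thm:rooted}}

\begin{proof}
Choose a counterexample with $|V(G)|$ minimum and, subject to this, with $\sum_{S\in\LL}|S|$ minimum. All smaller 3-edge-connected cubic graphs are good, so Lemma~\ref{lem:feasible} applies to $G$. Let $H=G-z$. A \emph{solution} is a $\{u,p\}$-factor $F$ of $H$ with $d_F(S)\ge2$ for every $S\in\LL$. By assumption there is none.

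We call a member of $\LL$ \emph{open} if it contains $u$, and \emph{closed} otherwise. The open members form a chain, and a closed member that meets an open one is contained in it. By \eqref{eq:parity}, a $\{u,p\}$-factor that leaves a closed member does so at least twice.

A \emph{shore} is a set $W$ with $u\in W\subseteq V(G)\setminus\{z,p,q\}$. It is \emph{small} if $d(W)\le4$. Condition \eqref{eq:star} says that every open member is a shore and is contained in no small shore.

\medskip
\noindent\textbf{Claim 1.} The vertex $u$ has a neighbour $v\notin\{z,p,q\}$ such that every open member contains $v$, and no member contains both $v$ and $q$.

\noindent\emph{Proof of Claim 1.}
Suppose first that there are open members, and let $T$ be the smallest one. As $\{u\}$ is a small shore, $T\ne\{u\}$. If $u$ has no neighbour in $T$, then every edge leaving $T\setminus\{u\}$ leaves $T$. Replacing $T$ by $T\setminus\{u\}$ then keeps the family laminar and gives a smaller counterexample. So $u$ has a neighbour $v\in T$. A member containing $v$ is open or is contained in $T$, so it avoids $q$.

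Now suppose that all members are closed. Assume that $u$ is adjacent to some $t\in\{p,q\}$. Let $X=V(G)\setminus\{z,u,t\}$, and let $g_z,g_u,g_t$ be the edges of $\partial(X)$ at $z,u,t$. We use Lemma~\ref{lem:feasible}(i). If $t=p$, take $F_X$ for the pair $\{g_u,g_t\}$ and let $F=F_X\cup\{g_u,g_t\}$. If $t=q$, take $F_X$ for the pair $\{g_z,g_t\}$ and let $F=F_X\cup\{g_t,uq\}$. In both cases $F$ is a $\{u,p\}$-factor of $H$. It leaves the members that split $X$. It also leaves the others, because it connects both $u$ and $t$ to $X$. So $F$ is a solution, a contradiction.

Thus the two neighbours of $u$ in $H$ differ from $p$ and $q$. No member contains both of them, since every $\{u,p\}$-factor would leave such a member and we could delete it from $\LL$. The members containing $q$ form a chain, so one of the two neighbours lies in none of them. We take this neighbour as $v$.
\claimend

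Fix such a vertex $v$. Note that $\{u,v\}$ is a small shore.

\medskip
\noindent\textbf{Claim 2.} The only small shore containing $v$ is $\{u,v\}$.

\noindent\emph{Proof of Claim 2.}
Suppose not. Among the small shores that contain $v$ and have at least three vertices, choose $W$ with $d(W)$ minimum. Let $R=V(H)\setminus W$. The cut $\partial(W)$ consists of $f_0=zu$ and two or three edges $f_1,f_2,\dots$, each with an endvertex in $R$. We distinguish three cases, and in each we define a set $X\subseteq W$ containing $v$.

\smallskip
\textbf{Case A.} If $d(W)=3$, let $X=W$.

\textbf{Case B.} Suppose that $d(W)=4$ and $W$ is fragile, with parts $W_1\ni u$ and $W_2$. By the choice of $W$, we have $v\notin W_1$. Hence $u$ is incident with two edges of $\partial(W_1)$, and $W_1=\{u\}$ by Lemma~\ref{lem:cuts}(i). Let $X=W_2=W\setminus\{u\}$, and let $f_1$ be the second edge of $\partial(W)$ at $u$.

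\textbf{Case C.} If $d(W)=4$ and $W$ is not fragile, let $X=W$. By Lemma~\ref{lem:feasible}(ii), we may number the edges so that $\{f_0,f_2\}$, $\{f_0,f_3\}$ and $\partial(W)$ are feasible for $W$.

\smallskip
We form a smaller graph $G'$ by replacing $W$ with a set $N$ of new vertices. In Case A, $N=\{u'\}$ and $G'=G/W$. In Cases B and C, $N$ consists of two adjacent vertices $u'$ and $v'$, where $u'$ receives $f_0,f_1$ and $v'$ receives $f_2,f_3$. In Case B this graph is $G/X$.

The graph $G'$ is 3-edge-connected. By Lemma~\ref{lem:cuts}, it is enough to check that $V(G)\setminus W$ is not fragile in Case C. Suppose that it is, with parts $A_1\ni z$ and $A_2$. Only one edge joins the parts, so $A_1$ contains $p$ or $q$. By Lemma~\ref{lem:cuts}(i), $zu$ is the only edge of $\partial(A_1)$ at $z$, so $A_1$ contains both $p$ and $q$. But then $W\cup A_2$ is a shore with $d(W\cup A_2)=3$, contrary to the choice of $W$.

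Let $\LL'$ consist of the following sets $S'$, for $S\in\LL$.
\begin{itemize}
\item If $S$ is closed and disjoint from $W$, then $S'=S$.
\item In Case B, if $S$ is closed and contains $X$, then $S'=(S\setminus W)\cup\{v'\}$.
\item If $S$ is open, then $S'=(S\setminus W)\cup N$ provided that $W\subseteq S$ or at least two edges of $\partial(W)$ have an endvertex in $S\cap R$. Otherwise, $S'=S\setminus W$.
\end{itemize}
The remaining members are closed and split $X$, and they are discarded.

The sets $S'$ are non-empty, since no open member is contained in $W$. The third rule preserves inclusion. If the second rule applies to some member, then every open member contains that member, and hence contains $W$. It follows that $\LL'$ is laminar. If $u'\in S'$, then $S$ is open and $N\subseteq S'$. For any $W'$ with $S'\subseteq W'\subseteq V(G')\setminus\{z,p,q\}$, the set $(W'\setminus N)\cup W$ is then a shore containing $S$, and it is left by as many edges as $W'$. So $\LL'$ satisfies \eqref{eq:star}, with $u'$ in the role of $u$.

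By minimality, $G'-z$ has a $\{u',p\}$-factor $F'$ that leaves every member of $\LL'$ at least twice. In Cases A and B, $F'\cup\{f_0\}$ contains exactly two edges of $\partial(X)$, which form a feasible pair by Lemma~\ref{lem:feasible}(i). In Case C, if $u'v'\in F'$ then $F'$ contains exactly one of $f_2,f_3$ and avoids $f_1$, and otherwise it contains all of $f_1,f_2,f_3$. So in all cases the edges of $\partial(X)$ in $F'\cup\{f_0\}$ form a feasible set. Adding the corresponding subgraph $F_X$ to $F'$, and omitting $u'v'$ in Case C, gives a $\{u,p\}$-factor $F$ of $H$.

Let $S\in\LL$. If $S$ does not split $X$, then $d_F(S)=d_{F'}(S')\ge2$. If $S$ splits $X$, then an edge of $F_X$ leaves $S$, which is enough when $S$ is closed. Suppose that $S$ is open and splits $X$. By the third rule, at most one edge of $G'-z$ that leaves $S'$ lies outside $G[R]$. So an edge of $F'$ inside $G[R]$ leaves $S$, and $d_F(S)\ge2$. Thus $F$ is a solution, a contradiction.
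\claimend

Let $w$ be the neighbour of $u$ other than $z$ and $v$, and let $x,y$ be the neighbours of $v$ other than $u$. None of them is $z$. They are also distinct. Indeed, if $w\in\{x,y\}$, then either $\{u,v,w\}$ is a small shore, contrary to Claim 2, or $w\in\{p,q\}$ and $d(\{z,u,v,w\})=2$.

We choose the names $x$ and $y$ so that:
\begin{enumerate}[label=(N\arabic*)]
\item every open member that contains $y$ contains $x$;
\item every member that contains $q$ and $x$ contains $y$.
\end{enumerate}
To see that this is possible, note that the members containing $q$ form a chain and are disjoint from all open members. If one of them contains exactly one of the two vertices, call that vertex $y$. Then (N2) holds, and (N1) is vacuous. Otherwise (N2) holds for either choice, and (N1) can be arranged because the open members form a chain.

From now on, $G'$ denotes the cubic graph obtained from $G$ by deleting $u$ and $v$ and adding two new edges $wx$ and $zy$. This is Voorhoeve's reduction. The symbol $wx$ always refers to the new edge.

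\medskip
\noindent\textbf{Claim 3.} The graph $G'$ is not 3-edge-connected.

\noindent\emph{Proof of Claim 3.}
Suppose that it is. Then $G'$ is simple, and $z$ has the three neighbours $y,p,q$. Every $\{y,p\}$-factor $F'$ of $G'-z$ gives a $\{u,p\}$-factor of $H$, namely
\[
F=\begin{cases}
(F'\setminus\{wx\})\cup\{uw,vx,vy\}&\text{if }wx\in F',\\
F'\cup\{uv,vy\}&\text{otherwise.}
\end{cases}
\]
Call a closed member \emph{settled} if it splits $\{v,y\}$, or contains $v$ but not $x$, or contains both $v$ and $w$. The factor $F$ contains $vy$, one of $uv,vx$, and one of $uv,uw$. Hence it leaves every settled member.

Let $\LL'$ consist of the sets $S'=S\setminus\{u,v\}$, where $S\in\LL$ is not settled. This family is laminar. Its members are non-empty, because no open member is contained in $\{u,v\}$ and the set $\{v\}$ would be settled.

We check \eqref{eq:star}, with $y$ in the role of $u$. Let $y\in S'$. Then $v,x\in S$, by Claim 1 and (N1) if $S$ is open, and because $S$ is not settled if it is closed. In particular $q\notin S$, by Claim 1. Let $S'\subseteq W'\subseteq V(G')\setminus\{z,p,q\}$. Since $x,y\in W'$, we have $d_{G'}(W')=d_G(W'\cup\{u,v\})$, and this is at least 5 by Claim 2.

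By minimality, we can choose $F'$ so that two of its edges leave $S'$, for every $S'\in\LL'$. One of the two is not $wx$, and so it is an edge of $F$ leaving $S$. This deals with the closed members. If $S$ is open, we need a second edge. If $y\notin S$, we take $vy$. If $y\in S$, we take the other edge of $F'$ leaving $S'$, unless that edge is $wx$. In this last case $x\in S$ by (N1), so $w\notin S$ and we take $uw$. Thus $F$ is a solution, a contradiction.
\claimend

\noindent\textbf{Claim 4.} Let $A$ be a proper subset of $V(G')$ with $z\in A$ and $d_{G'}(A)\le2$. Then $y\in A$ and $w,x\notin A$. Moreover, $A$ contains exactly one of $p$ and $q$, and $d_G(A\setminus\{z\})=3$.

\noindent\emph{Proof of Claim 4.}
If $A$ contains $w$ or $x$, then $d_G(A\cup\{u,v\})=d_{G'}(A)$. If it contains none of $w,x,y$, then $d_G(A)=d_{G'}(A)$. Both are impossible, as $G$ is 3-edge-connected. So $y\in A$ and $w,x\notin A$, and therefore $d_G(A)=d_{G'}(A)+2\le4$.

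If $p,q\in A$, then $V(G)\setminus A$ is a small shore containing $v$ and $w$, contrary to Claim 2. If $p,q\notin A$, then the non-empty set $A\setminus\{z\}$ is left by $d_G(A)-3\le1$ edges, which is impossible. So $A$ contains exactly one of $p,q$. Then $d_G(A\setminus\{z\})=d_G(A)-1\le3$, and equality must hold.
\claimend

By Claim 3, there is a set $A$ as in Claim 4. Write $\{p,q\}=\{t,t'\}$ with $t\in A$, and let
\[
B=A\setminus\{z\},\qquad Y=V(G')\setminus A .
\]
Then $y,t\in B$ and $w,x,t'\in Y$. The cut $\partial_G(B)$ consists of $zt$, $vy$ and an edge $h$ joining $B$ to a vertex $r\in Y$.

Let $G''$ be the cubic graph obtained from $G'[Y]$ by adding a new edge $g=t'r$. It is 3-edge-connected. Indeed, if $Y_1$ is a proper subset of $Y$ with $t'\in Y_1$, then $d_{G''}(Y_1)=d_{G'}(A\cup Y_1)$, and this is at least 3 by Claim 4 because $A\cup Y_1$ contains both $p$ and $q$. Hence $G''$ is good. We apply Lemma~\ref{lem:good}(ii) to $G''$ and Lemma~\ref{lem:feasible}(i) to $B$, as follows.
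\begin{itemize}
\item If $t=p$, let $F''$ be an $\LL$-connected 2-factor of $G''$ avoiding $g$, and take $F_B$ for the pair $\{vy,zp\}$.
\item If $t=q$, let $F''$ be an $\LL$-connected 2-factor of $G''$ containing $g$, and take $F_B$ for the pair $\{vy,h\}$.
\end{itemize}
Let $F$ consist of $F_B$, $F''\setminus\{g,wx\}$ and $vy$, together with $h$ if $t=q$, and together with $uw,vx$ if $wx\in F''$ and $uv$ otherwise. Then $F$ is a $\{u,p\}$-factor of $H$. It has the following property.
\begin{itemize}
\item[($\dagger$)] If $S\in\LL$ splits $Y$ but not $\{u,v\}$, then $S$ is left by an edge of $F$ with no endvertex in $B$.
\end{itemize}
Indeed, at least two edges of $F''$ leave $S$, and one of them is not $g$. Either this edge belongs to $F$, or it is $wx$ and one of $uw,vx$ leaves $S$.

Let $S$ be an open member. It contains $u$ and $v$, and it avoids $t$ and $t'$. Suppose that $S$ meets $Y$. Then it splits $Y$, and ($\dagger$) gives one edge leaving $S$. A second one is $vy$ if $y\notin S$, and is an edge of $F_B$ if $y\in S$, since $S$ then splits $B$. Suppose instead that $S$ is disjoint from $Y$. Then $x\notin S$, so $y\notin S$ by (N1), and $vy$ leaves $S$. As $S\ne\{u,v\}$, the set $S$ meets $B$ and so splits it, and an edge of $F_B$ leaves $S$ too. In both cases $d_F(S)\ge2$.

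Since $F$ is not a solution, there is a closed member $S$ that $F$ does not leave. This member splits neither $B$ nor $\{v,y\}$. It does not contain $B\cup\{v\}$, since it would then contain $p$, or both $v$ and $q$. Hence $S\subseteq Y$, and so $S=Y$ by ($\dagger$). As $p\notin S$, we have $t'=q$. Thus $S$ contains $q$ and $x$ but not $y$, which contradicts (N2).
\end{proof}

Every 3-edge-connected cubic graph is therefore good. Theorem~\ref{thm:main} follows by taking the complement of a 2-factor that avoids $e$, as given by Lemma~\ref{lem:good}(ii).

\section{Proof of Theorem \ref{thm:general}}

We first record a standard fact.

\begin{lemma}\label{lem:solid}
In a bridgeless graph, every set $S$ with $d(S)$ odd is solid.
\end{lemma}

\begin{proof}
Call two vertices equivalent if they are equal or are joined by three edge-disjoint paths. By Menger's theorem, this is an equivalence relation, and any two classes are separated by a cut of size at most 2 that splits no class. Identify each class to a vertex. The resulting graph is bridgeless, and no two of its vertices are joined by three edge-disjoint paths. So each of its blocks with an edge is a circuit, and all its cuts are even. A set that is not solid is a union of classes, and hence it is left by an even number of edges.
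\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We prove (i) and (ii) together by induction on $|V(G)|+|E(G)|$, allowing the two edges in (i) to coincide. Loops can be included or omitted at will. We may thus assume that $G$ has no loops and has at least one edge.

Suppose that $G$ is disconnected or has a cut vertex. Let $S\in\LL$ separate two vertices $a$ and $b$ joined by three edge-disjoint paths. In the sequence formed by $a$, the cut vertices separating $a$ from $b$, and $b$, any two consecutive terms are joined by three edge-disjoint paths within one block. The set $S$ separates two consecutive terms, so it is solid in some block. We apply induction to each block, with the members that are solid in it, and take the union of the resulting even subgraphs.

Suppose next that $G$ has a 2-edge-cut $\{h_1,h_2\}$ with sides $V_1$ and $V_2$. Let $G_i$ be the bridgeless graph obtained from $G[V_i]$ by adding an edge $g_i$ between the endvertices of $h_1$ and $h_2$ in $V_i$. Two vertices joined by three edge-disjoint paths in $G$ lie in the same set $V_i$, and they are so joined in $G_i$. Hence each member of $\LL$ is solid in $G_1$ or in $G_2$.

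Let $F_i$ be an even subgraph of $G_i$ leaving the members that are solid in $G_i$. It leaves each of them by at least two edges, and so by an edge other than $g_i$. If $g_1\in F_1$ exactly when $g_2\in F_2$, then $F_1$ and $F_2$ combine into an even subgraph of $G$ leaving all members. We can arrange this by induction, representing $h_1$ and $h_2$ by $g_i$ in $G_i$. If the prescribed edges all lie in one of the two graphs, say $G_1$, we choose $F_1$ first and then choose $F_2$ to contain or avoid $g_2$ as required. Otherwise we are in case (i) with one prescribed edge on each side, and we choose each $F_i$ to contain that edge and $g_i$.

It remains to consider a 3-edge-connected graph $G$ with no cut vertex. Expand each vertex $a$ into a circuit $C_a$ whose length is the degree of $a$, so as to obtain a cubic graph $G^*$. A cut of $G^*$ that splits none of these circuits is a cut of $G$. A cut that splits $C_a$ contains two edges of $C_a$, and it contains a third edge because $G-a$ is connected. So $G^*$ is 3-edge-connected. Replace each $S\in\LL$ by the union of the sets $V(C_a)$ with $a\in S$. The family remains cross-free, and a 2-factor of $G^*$ leaving all these sets restricts to an even subgraph of $G$ leaving all members of $\LL$. Thus (ii) follows from Theorem~\ref{thm:main}.

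For (i), we may assume that the two edges are distinct. Subdivide them in $G^*$ and join the two new vertices by an edge $e$. The resulting cubic graph is 3-edge-connected. Put each new vertex in the same sets as one fixed endvertex of its edge, which keeps the family cross-free. Theorem~\ref{thm:main} gives a 2-factor that avoids $e$ and leaves all the sets. It passes through both subdivided edges, so it yields the required even subgraph.

Finally, let $G$ be cubic. By Lemma~\ref{lem:solid} all singletons are solid, and adding them to $\LL$ keeps it cross-free. An even subgraph that leaves every singleton is a 2-factor.
\end{proof}

We close with some consequences. The first is immediate from Theorem~\ref{thm:general} and Lemma~\ref{lem:solid}.

\begin{corollary}\label{cor:oddcuts}
Let $G$ be a bridgeless cubic graph and let $\LL$ be a cross-free family of vertex sets of odd cardinality. Then every edge of $G$ lies in a perfect matching that contains none of the cuts $\partial(S)$ with $S\in\LL$.
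\end{corollary}

Theorem~\ref{thm:odd} is the case in which $\LL$ consists of the vertex sets of disjoint odd circuits. Next, we determine exactly when the conclusion of Theorem~\ref{thm:charm} fails.

\begin{corollary}\label{cor:exact}
Let $e$ be an edge of a 3-edge-connected cubic graph $G$, and let $\mathcal{C}$ be a collection of disjoint circuits. Some perfect matching contains $e$ and an edge of each member of $\mathcal{C}$, unless $\mathcal{C}$ consists of a Hamiltonian circuit whose complement is the only perfect matching containing $e$.
\end{corollary}

\begin{proof}
If $\mathcal{C}$ contains no Hamiltonian circuit, apply Theorem~\ref{thm:main} to the vertex sets of its members. Otherwise $\mathcal{C}$ has a single member, which is met by every perfect matching other than its complement. By Theorem~\ref{thm:main}, at least one perfect matching contains $e$.
\end{proof}

In a 3-edge-connected cubic graph that is not a Klee-graph, every edge lies in at least two perfect matchings \cite{EKSS}. Hence Corollary~\ref{cor:exact} gives back Theorem~\ref{thm:charm} in full. Lastly, planar duality turns Theorem~\ref{thm:main} into a colouring statement.

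\begin{corollary}
Let $\mathcal{C}$ be a family of circuits of a simple plane graph such that the interiors of any two are nested or disjoint. Then the vertices can be coloured with two colours so that no member of $\mathcal{C}$ is monochromatic.
\end{corollary}

\begin{proof}
We may assume that $\mathcal{C}$ is non-empty and, after adding edges, that the graph is a simple triangulation. Its dual is a 3-edge-connected cubic graph, in which the sets of faces enclosed by the members of $\mathcal{C}$ form a laminar family. A 2-factor of the dual that leaves all these sets corresponds to an edge-cut of the triangulation that meets every member of $\mathcal{C}$. The two sides of this cut are the colour classes.
\end{proof}

\end{document}
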